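# An elementary proof that gravitating vortices on the sphere are polystable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Cónsul, Garcia-Fernandez, García-Prada, Pingali and Yao proved that the zero divisor of a gravitating vortex on the Riemann sphere is GIT polystable. We give a short proof, valid for every coupling constant $\alpha>0$, by integrating the equations against one bounded test function that comes from the classical obstacle problem in the plane.

## 1. Introduction

Let $L\to\mathbb P^1$ be a holomorphic line bundle of degree $N\ge1$, let $\phi\ne0$ be a holomorphic section with divisor $D=\sum n_jp_j$, and let $\alpha,\tau>0$. The *gravitating vortex equations* for a Kähler form $\omega$ of area $V$ and a Hermitian metric $h$ on $L$ are

$$
iF_h+\tfrac12(|\phi|_h^2-\tau)\,\omega=0,\qquad
K_\omega+\alpha(\Delta_\omega+\tau)(|\phi|_h^2-\tau)=c. \tag{1}
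$$

Here $K_\omega$ is the Gauss curvature (written $S_\omega$ in [1]) and $(\Delta_\omega f)\,\omega=2i\bar\partial\partial f$. Integration gives $c=4\pi(1-\alpha\tau N)/V$.

**Theorem** ([1, Theorem 1.3]). *If (1) has a smooth solution, then $V>4\pi N/\tau$ and $D$ is polystable for the action of $\mathrm{SL}(2,\mathbb C)$. That is, either $n_j<N/2$ for all $j$, or $D=\frac N2p+\frac N2q$ with $p\neq q$.*

### Previous work

For $c\ge0$, the converse is due to Yang [11] and to Garcia-Fernandez, Pingali and Yao [6]. The theorem was stated in [2]. A Futaki invariant settles the case of at most two zeros [2, 3], but the general argument in [2] had a flaw, as explained in [1].

The proof in [1] is the only complete one that I know. It has five stages:

1. Extend a reduced K-energy to Darvas's space of finite-energy potentials.
2. Prove its convexity, using estimates for vortices along Chen's $\epsilon$-geodesics and the Berman–Berndtsson theorem [4].
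3. Prove uniqueness and regularity of weak minimizers, following Berman, Darvas and Lu.
4. Deduce properness from the Darvas–Rubinstein principle.
5. Identify an asymptotic slope with the Futaki invariant.

Recent work of Pingali and Yao [8] on the Kähler–Yang–Mills equations avoids the estimates for the bundle metric in stage 2, but still works with the K-energy along Chen's geodesics.

### What is new

We give a new proof of the full theorem, for either sign of $c$ and any number of zeros. It uses none of the five stages and no result of [1, 2, 3]. The other theorems of [1], on uniqueness and on higher genus, are not treated here.

Given a zero $p$ of multiplicity $n$, we construct a function $R$ with values in $[0,1]$ and prove one inequality for it (Proposition 3). Applied to the Higgs field, this inequality bounds the matter term in (1) from below. Applied to orthonormal polynomials, it bounds the curvature term from above. The two bounds give $n\le N/2$. If $n=N/2$, we show that $|\phi|_h$ depends only on the distance from $p$, which leaves room for just one other zero.

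Apart from textbook facts, we use two classical results: the solution of the planar obstacle problem, stated in §2, and the analyticity of solutions of analytic elliptic systems, stated in §5.

Several ideas come from elsewhere. The function $1-R$ is the arrival time of the Hele-Shaw flow from $p$. Ross and Witt Nyström [9] identified $-R$ with the initial velocity of a geodesic ray, which is what suggests it as a test function. Recovering a curvature integral from a trace over holomorphic sections follows Donaldson [5]. The local computation in §3 is the easy half of the peak section method of Tian and Lu [10].

## 2. The test function

Write $\mathbb P^1=\mathbb C\cup\{\infty\}$ and $dd^c=\frac i{2\pi}\partial\bar\partial$. Thus $dd^cf=f_{z\bar z}\,dA/\pi$ and $dd^c\log|z|^2=\delta_0$ on $\mathbb C$.

A *weight of degree $d>0$* is a function $W$ on $\mathbb C$ such that $W-d\log(1+|z|^2)$ is smooth on $\mathbb P^1$ and $dd^cW$ extends to a positive area form on $\mathbb P^1$. This form has total mass $d$.

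A *minorant of $W$ of growth $r$* is a subharmonic function $v\le W$ on $\mathbb C$ with $v\le r\log|z|^2+O(1)$ at infinity. It *touches* at $x$ if $v(x)=W(x)$. For $x\in\mathbb C$ define

$$
R_W(x)=\inf\{r>0:\ \text{some minorant of $W$ of growth $r$ touches at }x\}.
$$

Taking $v=W$ shows that $R_W\le d$. Adding and scaling minorants gives

$$
R_{W+W'}\le R_W+R_{W'},\qquad R_{kW}=kR_W\quad(k>0). \tag{2}
$$

**The obstacle problem.** *For $0<r<d$ there is a largest minorant $W_r$ of growth $r$, and it is locally $C^{1,1}$ on $\mathbb C$. The set $S_r=\{W_r=W\}\subset\mathbb C$ is compact, and*

$$
dd^c(W-W_r)=\mathbf 1_{\mathbb P^1\setminus S_r}\,dd^cW-(d-r)\delta_\infty\ \text{ on }\mathbb P^1,
\qquad \int_{S_r}dd^cW=r. \tag{3}
$$

This is [9, Proposition 1.1], applied to $W/d$ in the coordinate $1/z$ with $t=1-r/d$. In particular, $dd^cW_r=\mathbf 1_{S_r}dd^cW$ on $\mathbb C$.

**Lemma 1.** *We have $\{R_W\le r\}=S_r$ for $0<r<d$, and $\int R_W\,dd^cW=d^2/2$.*

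*Proof.* Clearly $R_W\le r$ on $S_r$. Conversely, if $R_W(x)\le r$, then $W_s$ touches at $x$ for all $s\in(r,d)$. The maximum principle gives $W_s\le\max_{|z|\le1}W+s\log^+|z|^2$. So the decreasing limit of $W_s$ as $s\downarrow r$ is a minorant of growth $r$ touching at $x$, and $x\in S_r$. By (3), the integral equals $\int_0^d(d-r)\,dr$. ∎

Let $\psi$ be a weight of integer degree $N$, and let $P\neq0$ be a polynomial of degree $m\le N$. The function $\Phi=|P|^2e^{-\psi}$ is smooth on $\mathbb P^1$, and differentiation gives

$$
dd^c\Phi=|P'-\psi_zP|^2e^{-\psi}\,\frac{dA}\pi-\Phi\,dd^c\psi. \tag{4}
$$

**Lemma 2.** *If $\Phi<1$ on $\mathbb P^1$, then $\Theta=\psi+\Phi$ is a weight of degree $N$, and away from the zeros of $P$,*

$$
R_\Theta\le(1-\Phi)R_\psi+m\Phi. \tag{5}
$$

*Proof.* By (4), $dd^c\Theta\ge(1-\Phi)\,dd^c\psi>0$. Fix $x$ with $t=\Phi(x)>0$, and let $u$ be a minorant of $\psi$ of growth $r$ touching at $x$. The function

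$$
v=(1-t)u+t\log|P|^2+t-t\log t \tag{6}
$$

is subharmonic and has growth $(1-t)r+tm$. Moreover,

$$
\Theta-v=(1-t)(\psi-u)+\bigl(\Phi-t-t\log(\Phi/t)\bigr). \tag{7}
$$

Both terms are nonnegative, and the second vanishes exactly where $\Phi=t$. So $v$ is a minorant of $\Theta$ touching at $x$. Take the infimum over $r$. ∎

Now fix a smooth positive area form $\sigma$ of mass $1$ on $\mathbb P^1$. Write $\sigma=dd^cQ$, where $Q$ is a weight of degree $1$. Our test function is

$$
R=R_Q,\qquad\text{with}\quad 0\le R\le1,\quad \int R\,\sigma=\tfrac12.
$$

**Proposition 3.** *Under the hypotheses of Lemma 2,*

$$
\int R\,dd^c(\psi+\Phi)+\int\bigl[(1-\Phi)R_\psi+m\Phi\bigr]\sigma\ \ge\ N. \tag{8}
$$

*If equality holds, then (5) is an equality almost everywhere.*

*Proof.* Apply Lemma 1 to $Q+\Theta$, $Q$ and $\Theta$, and use (2):

$$
\frac{(N+1)^2}2\le\int(R+R_\Theta)(\sigma+dd^c\Theta)
=\frac{1+N^2}2+\int R\,dd^c\Theta+\int R_\Theta\,\sigma .
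$$

Now insert (5) in the last integral. ∎

## 3. A curvature inequality

Put $\rho=Q_{z\bar z}$ and $\kappa=-(\log\rho)_{z\bar z}/\rho$. Then $2\pi\kappa\sigma$ is the curvature form of the conformal metric with area form $\sigma$. By Gauss–Bonnet, $\int\kappa\,\sigma=2$.

**Proposition 4.** *For every $\sigma$ as above, $\int R\,\kappa\,\sigma\le1$.*

For a polynomial $P$ of degree at most $k$, set

$$
|P|_k^2=|P|^2e^{-kQ},\qquad
|\nabla P|_k^2=\rho^{-1}|P'-kQ_zP|^2e^{-kQ},\qquad
\|P\|^2=\int|P|_k^2\,\sigma .
$$

The first two expressions are the squared norms of a section of $\mathcal O(k)$ and of its covariant derivative. They may therefore be computed in any holomorphic coordinate and frame. Let $P_0,\dots,P_k$ be orthonormal polynomials with $\deg P_j=j$.

**Lemma 5.** *Uniformly on $\mathbb P^1$ as $k\to\infty$, both $\sum_j|P_j|_k^2$ and $\frac1k\sum_j|\nabla P_j|_k^2$ are at most $k+\kappa/2+o(1)$.*

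*Proof.* Fix a point $x$ and a holomorphic coordinate $\zeta$ centred there. A change of frame removes the harmonic terms from the fourth-order Taylor polynomial of $Q$, leaving

$$
c_1|\zeta|^2+2\operatorname{Re}\bigl((c_2\zeta^2+c_3\zeta^3)\bar\zeta\bigr)+c_4|\zeta|^4,\qquad c_1>0.
$$

In the coordinate $w=c_1^{-1/2}(c_1\zeta+c_2\zeta^2+c_3\zeta^3)$ we then have

$$
Q=|w|^2-\tfrac\kappa4|w|^4+O(|w|^5),\qquad \rho=1-\kappa|w|^2+O(|w|^3).
$$

Here $\kappa=\kappa(x)$, and the quartic coefficient is determined by the definition of $\kappa$. By compactness, the size of the chart and all error bounds can be taken uniform in $x$.

Put $y=k|w|^2$. On the disc $|w|\le k^{-3/7}$, that is, for $y\le k^{1/7}$, these expansions give

$$
e^{-kQ}\rho\ \ge\ \nu(y):=e^{-y}\Bigl(1+\frac\kappa k\Bigl(\frac{y^2}4-y\Bigr)-Ck^{-8/7}\Bigr)>0
$$

for large $k$. Since $\int_0^\infty y^le^{-y}dy=l!$, we have

$$
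\int_0^{k^{1/7}}y^l\,\nu(y)\,dy=1-\frac\kappa{2k}+O(k^{-8/7})\qquad\text{for both } l=0 \text{ and } l=1.
$$

Write $P=\sum a_lw^l$ in the chosen frame, so that $|a_0|^2=|P|_k^2(x)$ and $|a_1|^2=|\nabla P|_k^2(x)$. Monomials are orthogonal for the radial density $\nu$, and $dA/\pi$ becomes $dy/k$. Hence

$$
\|P\|^2\ge\Bigl(\frac{|a_0|^2}k+\frac{|a_1|^2}{k^2}\Bigr)\Bigl(1-\frac\kappa{2k}-C'k^{-8/7}\Bigr).
$$

The sums $\sum_j|P_j|_k^2(x)$ and $\sum_j|\nabla P_j|_k^2(x)$ are the squared norms of the linear functionals $P\mapsto a_0$ and $P\mapsto a_1$. The lemma follows. ∎

*Proof of Proposition 4.* Apply (8) with $\psi=kQ$ and $\Phi=\varepsilon|P_j|_k^2$, for small $\varepsilon>0$. Since $R_\psi=kR$ and $\int R\,\sigma=\frac12$, the terms without $\varepsilon$ cancel. By (4), what remains is

$$
\int R\,\bigl(|\nabla P_j|_k^2-2k|P_j|_k^2\bigr)\sigma+j\ge0.
$$

Since $\|P_j\|=1$, this is equivalent to

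$$
\int\Bigl[R\,\frac{|\nabla P_j|_k^2}k+2(1-R)\,|P_j|_k^2\Bigr]\sigma\ \ge\ 2-\frac jk .
$$

Sum over $0\le j\le k$. Because $R$ and $1-R$ are nonnegative, Lemma 5 gives

$$
\frac32(k+1)\le\int(2-R)\Bigl(k+\frac\kappa2\Bigr)\sigma+o(1)
=\frac32k+2-\frac12\int R\,\kappa\,\sigma+o(1).
$$

Let $k\to\infty$. ∎

## 4. Every multiplicity is at most $N/2$

Let $(\omega,h)$ solve (1), and let $p$ be a zero of $\phi$ of multiplicity $n$. Choose the coordinate so that $p=\infty$. In the standard frame of $L\cong\mathcal O(N)$ over $\mathbb C$, write $h=e^{-\psi}$ and $\phi=\sqrt\tau\,P$. Then $P$ is a polynomial of degree $m=N-n$. Put

$$
\Phi=|P|^2e^{-\psi},\qquad \Theta=\psi+\Phi,\qquad \sigma=\frac\omega V,\qquad
\lambda=\frac{\tau V}{4\pi},\qquad a=2\alpha\tau>0.
$$

We have $iF_h=2\pi\,dd^c\psi$, $(\Delta_\omega f)\,\omega=-4\pi\,dd^cf$ and $K_\omega\,\omega=2\pi\kappa\sigma$. So (1) becomes

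$$
dd^c\psi=\lambda(1-\Phi)\,\sigma, \tag{9}
$$

$$
\kappa\,\sigma=a\,dd^c\Theta+(2-aN)\,\sigma. \tag{10}
$$

Integrating (9) gives

$$
0<M:=\int\Phi\,\sigma=1-\frac N\lambda,
$$

which is the inequality $V>4\pi N/\tau$.

Away from the zeros, $dd^c\log\Phi=\lambda(\Phi-1)\sigma\ge\lambda(\log\Phi)\,\sigma$. Evaluating at a maximum gives $\Phi\le1$. Since $\Phi$ is not constant, the strong maximum principle gives $\Phi<1$. Thus $\psi$ is a weight of degree $N$, and Proposition 3 applies.

By (9) and Lemma 1,

$$
\int(1-\Phi)R_\psi\,\sigma=\frac{N^2}{2\lambda}=\frac N2(1-M).
$$

So (8) says that $\int R\,dd^c\Theta\ge\frac N2+(n-\frac N2)M$. Integrate (10) against $R$ and apply Proposition 4:

$$
1\ \ge\ \int R\,\kappa\,\sigma
=1+a\Bigl(\int R\,dd^c\Theta-\frac N2\Bigr)
\ \ge\ 1+aM\Bigl(n-\frac N2\Bigr). \tag{11}
$$

Since $aM>0$, we conclude that $n\le N/2$.

## 5. The case of equality

Suppose that $n=N/2$. It remains to show that $\phi$ has only one zero besides $p=\infty$. Equality holds throughout (11), so Proposition 3 gives

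$$
R_\Theta=(1-\Phi)R_\psi+m\Phi\quad\text{almost everywhere.} \tag{12}
$$

Below, $S_r=\{\psi_r=\psi\}$. Gradients, lengths and distances refer to $\omega$.

Near a zero of order $l$, we have $\Phi=|\xi|^{2l}$ for a smooth complex-valued coordinate $\xi$. Hence there is $t_0>0$ such that every $t\in(0,t_0]$ is a regular value of $\Phi$, and $\{\Phi\le t\}$ is a disjoint union of smooth closed discs, one around each zero. In particular, $\{\Phi>t\}$ is connected. Let $B_t$ be the open disc around $p$, and let $\gamma_t=\partial B_t$.

The set $S_{N/2}$ is compact in $\mathbb C$ and has positive area. After decreasing $t_0$, we may assume that it misses $B_{t_0}$ and meets $\{\Phi>t_0\}$ in a set of positive area.

**Step 1.** *For a dense set of $t\in(0,t_0)$, there is $r\in(0,N)$ such that $\gamma_t\subset S_r$ and $B_t\cap S_r$ has zero area.*

Take $x\in B_{t_0}\setminus\{p\}$ satisfying (12) and $R_\psi(x)<N$. By Lemma 1 and (3), almost every $x$ qualifies, so the values $t=\Phi(x)$ are dense. Put $r=R_\psi(x)$. Then $r>N/2$ and $x\in S_r$.

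Define $v$ by (6) with $u=\psi_r$. By (7), $\Theta-v$ is a continuous function $\mathbb P^1\to[0,\infty]$ whose zero set is

$$
Z=S_r\cap\{\Phi=t\}\ni x.
$$

By (12), the growth $(1-t)r+tm$ of $v$ equals $R_\Theta(x)$. Let $\Omega$ be the component of $\mathbb P^1\setminus Z$ containing $p$. We claim that $\Omega\cap S_r$ has zero area. The reason is that otherwise the growth of $v$ could be lowered.

Indeed, if the claim fails, choose a smoothly bounded domain $U$ with $p\in U\Subset\Omega$ and a compact set $E\subset U\cap S_r$ of positive area. The measure $\mu=(1-t)\mathbf 1_E\,dd^c\psi$ is nonzero, has bounded density, and satisfies $\mu\le dd^cv$. Let $G>0$ be the Green function of $U$, normalized by $dd^cG(\cdot,y)=-\delta_y$. Put

$$
\eta=\int G(\cdot,y)\,d\mu(y)-\varepsilon\,G(\cdot,p)\ \text{ on }U,\qquad \eta=0\ \text{ off }U.
$$

Choose $\varepsilon>0$ so small that $\eta\ge0$ on the boundary of a small disc around $p$. By the minimum principle, $\eta\ge0$ everywhere outside that disc. Also, $\eta$ is continuous on $\mathbb C$ and bounded above.

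For $0<\delta\le1$, the function $v+\delta\eta$ is subharmonic on $\mathbb C$. In $U\setminus\{p\}$ this follows from $dd^cv\ge\mu$. At points outside $U$ it equals $v$ and is at least $v$ nearby, so the sub-mean inequality holds there too.

Since $\Theta-v$ has a positive lower bound on $U$, the function $v+\delta\eta$ is a minorant of $\Theta$ for small $\delta$. It touches at $x\notin U$ and has growth $R_\Theta(x)-\delta\varepsilon$. This contradicts the definition of $R_\Theta$ and proves the claim.

As $B_t\subset\Omega$, the set $B_t\cap S_r$ has zero area. If some point of $\gamma_t$ lay outside $S_r$, then $\Omega$ would also contain the connected set $\{\Phi>t\}$. That set meets $S_r\supset S_{N/2}$ in positive area, contrary to the claim. Hence $\gamma_t\subset S_r$.

**Step 2.** *For every $s\in(0,t_0)$, the function $|\nabla\Phi|$ is constant on $\gamma_s$.*

Let $f$ be harmonic in $B_s$ and continuous on its closure, with $f(p)=0$. Take $t<s$ and $r$ as in Step 1. On $B_t$ we have

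$$
dd^c(\psi-\psi_r)=dd^c\psi-(N-r)\delta_p,\qquad
dd^c\log(\Phi/t)=n\delta_p-dd^c\psi .
$$

Both $\psi-\psi_r$ and $\log(\Phi/t)$ vanish on $\gamma_t$. The first is nonnegative and $C^1$, so its gradient also vanishes there. Green's formula, applied to $f$ and these two functions in turn, gives

$$
\int_{B_t}f\,dd^c\psi=0,\qquad \int_{\gamma_t}f\,|\nabla\Phi|\,d\ell=0 .
$$

By continuity, these identities hold for all $t<s$. Differentiate the first in $t$, using (9) and the coarea formula. Then let $t\uparrow s$ to obtain

$$
\int_{\gamma_s}f\,|\nabla\Phi|^{-1}d\ell=0=\int_{\gamma_s}f\,|\nabla\Phi|\,d\ell .
$$

We may take $f=H-H(p)$, where $H$ is the harmonic extension of an arbitrary continuous function on $\gamma_s$. So $|\nabla\Phi|^{-1}d\ell$ and $|\nabla\Phi|\,d\ell$ are both constant multiples of harmonic measure at $p$. Their ratio $|\nabla\Phi|^2$ is therefore constant.

**Step 3.** *There is only one other zero.*

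By Step 2, $|\nabla\Phi|=b(\Phi)$ on $B_{t_0}\setminus\{p\}$ for a positive continuous function $b$. For $x\in B_{t_0}$ it follows that

$$
\operatorname{dist}(p,x)=\int_0^{\Phi(x)}\frac{dt}{b(t)} .
$$

Indeed, every path from $p$ to $x$ has at least this length, and the gradient line has exactly this length. Hence $\Phi\circ\exp_p$ is rotation invariant near the origin of $T_p\mathbb P^1$.

To extend this to the whole tangent plane we use analyticity. In any holomorphic chart and frame, put $g=\log\rho+a\Theta$. Equations (9) and (10) read

$$
\psi_{z\bar z}=\lambda(1-\Phi)\rho,\qquad g_{z\bar z}=(aN-2)\rho,
$$

where $\Phi=|P|^2e^{-\psi}$ and $\rho=e^{g-a(\psi+\Phi)}$. Smooth solutions of a system $\Delta\mathbf u=\mathbf F(z,\mathbf u)$ with $\mathbf F$ real-analytic are real-analytic [7]. So $\Phi$, the metric and $\exp_p$ are real-analytic. Therefore $\Phi\circ\exp_p$ is rotation invariant on all of $T_p\mathbb P^1$.

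Let $q\ne p$ be a zero of $\phi$, at distance $T$ from $p$. Then $\exp_p$ maps the circle of radius $T$ into the finite zero set of $\phi$, and hence, by connectedness, to the single point $q$. All unit-speed geodesics from $p$ thus meet at $q$ at time $T$, so none is minimizing afterwards. It follows that $q$ is the unique point farthest from $p$.

This applies to every zero other than $p$, so there is only one. Its multiplicity is $N-n=N/2$, and $D=\frac N2p+\frac N2q$. Together with §4, this proves the theorem. ∎

## References

1. L. Álvarez-Cónsul, M. Garcia-Fernandez, O. García-Prada, V. P. Pingali, C. Yao, *Gravitating vortices and symplectic reduction by stages*, J. Eur. Math. Soc., doi:10.4171/JEMS/1732; arXiv:2406.03639.
2. L. Álvarez-Cónsul, M. Garcia-Fernandez, O. García-Prada, V. P. Pingali, *Gravitating vortices and the Einstein–Bogomol'nyi equations*, Math. Ann. 379 (2021); arXiv:1606.07699.
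3. L. Álvarez-Cónsul, M. Garcia-Fernandez, O. García-Prada, V. P. Pingali, C. Yao, *Obstructions to the existence of solutions of the self-dual Einstein–Maxwell–Higgs equations on a compact surface*, arXiv:2201.03455.
4. R. J. Berman, B. Berndtsson, *Convexity of the K-energy on the space of Kähler metrics and uniqueness of extremal metrics*, J. Amer. Math. Soc. 30 (2017).
5. S. K. Donaldson, *Lower bounds on the Calabi functional*, J. Differential Geom. 70 (2005).
6. M. Garcia-Fernandez, V. P. Pingali, C. Yao, *Gravitating vortices with positive curvature*, Adv. Math. 388 (2021); arXiv:1911.09616.
7. C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958).
8. V. P. Pingali, C. Yao, *Uniqueness for the Kähler–Yang–Mills equations*, arXiv:2608.24532.
9. J. Ross, D. Witt Nyström, *Harmonic discs of solutions to the complex homogeneous Monge–Ampère equation*, Publ. Math. IHÉS 122 (2015); arXiv:1408.6663. Proposition 1.1 there follows H. Hedenmalm, S. Shimorin, *Hele-Shaw flow on hyperbolic surfaces*, J. Math. Pures Appl. 81 (2002).
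10. G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990); Z. Lu, *On the lower order terms of the asymptotic expansion of Tian–Yau–Zelditch*, Amer. J. Math. 122 (2000).
11. Y. Yang, *Prescribing topological defects for the coupled Einstein and Abelian Higgs equations*, Comm. Math. Phys. 170 (1995); *Static cosmic strings on $S^2$ and criticality*, Proc. Roy. Soc. London A 453 (1997).
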